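# A short proof of the Kalton–Randrianantoanina theorem on surjective isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that each surjective isometry of a real rearrangement-invariant space $X\ne L_2$ on $[0,1]$ is a weighted composition operator, and that it consists of a change of signs and a measure-preserving map unless $X$ is a renorming of some $L_p$. The proof covers separable and nonseparable spaces. It rests on comparing the values of a function and of its norming functional at two points.

## 1. Introduction

Our aim is a short proof of the following theorem of Kalton and Randrianantoanina [7]. Its two parts are obtained in Theorems 4.4 and 5.2. Here $\lambda$ is Lebesgue measure, and rearrangement-invariant (r.i.) spaces are those of Lindenstrauss and Tzafriri [10].

**Theorem 1.1.** *Let $T$ be a surjective linear isometry of a real r.i. space $X$ on $[0,1]$, where $X$ is not $L_2[0,1]$ with its usual norm.*

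1. *There are a nowhere vanishing Borel function $a$ and a Borel automorphism $\sigma$ of $[0,1]$ such that $Tx=a\cdot(x\circ\sigma)$ a.e. for all $x\in X$. A Borel set $B$ is null exactly when $\sigma^{-1}B$ is null.*
2. *Unless $X$ coincides, up to an equivalent norm, with $L_p[0,1]$ for some $1\le p\le\infty$, the map $\sigma$ preserves $\lambda$ and $|a|=1$ a.e.*

The isometries of $L_p$ were described by Banach [1] and Lamperti [9]. For complex r.i. spaces, part (1) is due to Zaidenberg [15], [16], who used Lumer's method of hermitian operators [11]. A form of part (2) was also announced in [15].

Lumer's method does not apply to real spaces. The proof in [7] estimates the Flinn elements of finite-dimensional r.i. spaces. It then uses Krivine's theorem to represent $T$ by a random measure of finite $p$-variation, and reduces that measure to one atom by composing $T$ with random rearrangements and with itself. Randrianantoanina [12] adapted this scheme to pairs of spaces. Guo and Huang [6] recently extended it to order-continuous spaces over infinite measures, adding a Perron–Frobenius argument.

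We keep one basic idea from [7]. If $y$ norms $x$ and $S=(T^{-1})^*$, then $Tx(s)\,Sy(s)\ge0$ a.e., so evaluation at $s$ produces a *Flinn pair* of functionals. (The notion comes from work of Flinn; see Rosenthal [14].) Two observations replace the rest of the scheme.

- If $X\neq L_2$, then one member of every Flinn pair is carried by at most two points. Otherwise norming functionals would satisfy a discrete form of Cauchy's functional equation (Section 3).
- Rearrangement invariance also gives $(Tx(s)\pm Tx(t))(Sy(s)\pm Sy(t))\ge0$. So the sum and the difference of evaluations at two points are again Flinn pairs. The two available points must be shared between $s$ and $t$, which leaves one for each (Section 4).

Two-point restrictions were known for contractive projections onto hyperplanes of particular sequence spaces; see [2] and [13]. For part (2) we iterate an isometry to flatten a function, as in [7]. Only the supremum of the function has to be controlled, and this shortens the argument considerably.

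No result of [7] is assumed. We need neither representation theorems for operators nor Krivine's theorem, numerical ranges, the ball topology or Boyd indices. Beyond textbook measure theory and functional analysis, we use only the standard facts listed at the start of Section 2.

## 2. Preliminary remarks on r.i. spaces

An r.i. space is a Banach space $X$ of classes of integrable Borel functions with the following properties. If $|x|\le|z|$ and $z\in X$, then $x\in X$ and $\|x\|_X\le\|z\|_X$. Measure-preserving automorphisms act isometrically, and $\|1\|_X=1$. Finally, $X$ is order-continuous or has the Fatou property.

Write $X'$ for the Köthe dual, and put $\phi_X(t)=\|\chi_B\|_X$ when $\lambda(B)=t$. We use these facts; see [10, §§1.b, 2.a] and [3, Chapters 1, 2].

**(a)** $X'$ is an r.i. space and a norming subspace of $X^*$. It consists of the functionals that tend to $0$ along every sequence $x_n\downarrow0$ a.e. in $X$. If $X$ is order-continuous, then $X'=X^*$. If $X$ has the Fatou property, then $X''=X$.

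**(b)** $\|x\|_1\le\|x\|_X\le\|x\|_\infty$, and conditional expectations are contractions on $X$.

**(c)** $\phi_X(t)\phi_{X'}(t)=t$. In particular, $\phi_X$ is nondecreasing and $\phi_X(t)/t$ is nonincreasing.

Binary expansion, corrected on a countable set, is a measure-preserving Borel bijection between $[0,1]$ and $\Omega=\{0,1\}^{\mathbb N}$. We work on $\Omega$ and still call the measure $\lambda$. A *cell of level $n$* is a set obtained by fixing the first $n$ coordinates. Let $D_n$ be the span of the indicators of these cells, and let $D=\bigcup_n D_n$. By (a) and (b), the norms of $X$ and $X'$ are dual to each other on $D_n$.

Call $(x,y)\in X\times X'$ a *norming pair* if $\int xy=\|x\|_X\|y\|_{X'}$. The first lemma is essentially the equality case of the Hardy–Littlewood inequality.

**Lemma 2.1.** *If $(x,y)$ is a norming pair, then $xy\ge0$ a.e., and for $\varepsilon=\pm1$,*
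$$(x(s)-\varepsilon x(t))\,(y(s)-\varepsilon y(t))\ge0\qquad\text{for a.e. }(s,t).$$

*Proof.* The first claim follows from $\int|xy|\le\|x\|_X\|y\|_{X'}=\int xy$.

The set where the displayed product is negative is a countable union of measurable rectangles, because it is defined by an open condition on $(x(s),y(s),x(t),y(t))$. If it is not null, it contains a rectangle $A\times B$ with $A,B$ disjoint and of equal positive measure. Let $\tau$ be a measure-preserving involution exchanging $A$ and $B$. Put $z=\varepsilon\,x\circ\tau$ on $A\cup B$ and $z=x$ elsewhere. Then $\|z\|_X=\|x\|_X$, while
$$\int (x-z)y=\int_A(x-\varepsilon\,x\circ\tau)(y-\varepsilon\,y\circ\tau)<0 .$$
Thus $\int zy>\|z\|_X\|y\|_{X'}$, which is impossible. ∎

Next is a form of the familiar fact that a norm with radial gradient is Euclidean.

**Lemma 2.2.** *Suppose $(x,x)$ is a norming pair for every $x\in D$ with positive integer values. Then $X=L_2$, with equal norms.*

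*Proof.* By homogeneity and continuity, $\|x\|_X\|x\|_{X'}=\|x\|_2^2$ for all $x\ge0$ in $D$. Let $x,z\ge0$ in $D$ be unit vectors of $L_2$ making an angle $\theta$. Then
$$\cos\theta\le\|z\|_X\|x\|_{X'}=\|z\|_X/\|x\|_X .$$
Dividing the arc from $x$ to $z$ into $m$ equal parts gives $\|x\|_X\cos^m(\theta/m)\le\|z\|_X$. Letting $m\to\infty$ and using symmetry, we get $\|x\|_X=\|z\|_X$. Since $\|1\|_X=1$, the norm of $X$ agrees with that of $L_2$ on $D$. By duality, so does the norm of $X'$.

Conditional expectations now give $\|x\|_2\le\|x\|_X$ on $X$ and $\|y\|_2\le\|y\|_{X'}$ on $X'$. As $X'$ is norming, the second inequality yields $\|x\|_X\le\|x\|_2$. So $X$ is isometrically a closed subspace of $L_2$ containing $D$. ∎

The next statement, needed only for nonseparable $X$, is Proposition 2.5 of [7]. We prove it directly by a point-of-continuity argument of the kind used in the theory of unique preduals (compare [4], [5]).

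**Proposition 2.3.** *If $T$ is a surjective isometry of $X$, then $T^*X'\subset X'$.*

*Proof.* By (a) we may assume the Fatou property, and we must show that $\int g\,Tx_n\to0$ whenever $g\in X'$ and $x_n\downarrow0$ in $X$.

Every functional on $X$ is a difference of positive ones, so $(x_n)$ is weakly Cauchy. Hence, for each $g\in X'$, the sequence $(g\,Tx_n)$ is weakly Cauchy in $L_1$ and therefore weakly convergent. Let $f$ be the limit for $g=1$. Restricting to sets on which $g$ is bounded shows that the limit is $gf$ in general. Thus $f\in X''=X$. Write $f=Th$.

On the weak\* compact ball $B_{X^*}$, put $\xi(x^*)=\lim_n x^*(x_n)$. By Baire's theorem on pointwise limits of continuous functions, $\xi$ has a dense set of points of continuity. Now $\xi=0$ on $B_{X'}$, and $\xi(x^*)=x^*(h)$ on $T^*B_{X'}$. Both sets are weak\* dense in $B_{X^*}$, since $X'$ is norming and $T^*$ is a weak\* homeomorphism of $B_{X^*}$. So $x^*(h)=\xi(x^*)=0$ at every point of continuity. It follows that $h=0$, and hence $f=0$. ∎

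Applying this to $T$ and $T^{-1}$, we see that $S=(T^{-1})^*|_{X'}$ is a surjective isometry of $X'$, with
$$\int Tx\cdot Sy=\int xy\qquad(x\in X,\ y\in X').\tag{1}$$
Dominated convergence in (1) gives the following property of $T$, and the same property of $S$ on $X'$.

**(C)** If $x_n\to x$ a.e. and $|x_n|\le z\in X$, then $Tx_n\to Tx$ weakly in $L_1$. In particular, by Egorov's theorem, $\lim_n Tx_n(s)=Tx(s)$ for almost every $s$ at which a finite limit exists.

## 3. Flinn pairs on step functions

For a linear functional $F$ on $D$, not assumed bounded, count the cells $I$ of level $n$ with $F(\chi_I)\ne0$. Each such cell contains one of level $n+1$, so the count is nondecreasing in $n$. Denote its limit by $k(F)\le\infty$. Clearly $k(F+F')\le k(F)+k(F')$.

If $k(F)$ is finite, the cells counted eventually form $k(F)$ decreasing chains. Then $F$ is a combination, with nonzero coefficients, of evaluations $\delta_\omega$ at $k(F)$ distinct points. We call these points the *atoms* of $F$.

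Two linear functionals $F,G$ on $D$ form a *Flinn pair* if
$$F(x)\,G(y)\ge0\qquad\text{for every norming pair }(x,y)\in D\times D .$$
This is the notion of [7], without normalization. The next lemma is the main step. Its first stage, grouping cells into blocks of comparable weight, has a counterpart in [7, §5].

**Lemma 3.1.** *Assume that $\phi_X(t)\to0$ as $t\to0$, and that there is a Flinn pair with $k(F)\ge3$ and $k(G)\ge3$. Let $x\in D$ have positive integer values. Then there is a function $\psi$ on the range of $x$ such that $\|\psi(x)\|_{X'}=1$, $\int x\,\psi(x)=\|x\|_X$, and*
$$(v-1)\,\psi(u)\le(u+1)\,\psi(v)\qquad\text{for all values }u,v\text{ of }x.\tag{2}$$

*Proof.* Put $M=\max x$ and $K=5M^2$. We work in $D_n$ for large $n$, and let $n\to\infty$ at the end.

*Three blocks of cells.* Number the cells $I_r$ of level $n$, and put $f_r=F(\chi_{I_r})$ and $g_r=G(\chi_{I_r})$. By (c), $(\chi_{I_r},\chi_{I_r})$ is a norming pair, so $f_rg_r\ge0$. Composing $F$ and $G$ with the same change of signs and renumbering, we may assume that
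$$f_1\ge f_2\ge\dots\ge0,\qquad g_r\ge0 .$$
For large $n$ we have $f_3>0$, and $g_l>0$ for some $l\ge3$.

Start with the blocks $A_\nu=\{\nu,\nu+3,\dots,\nu+3(K-1)\}$ for $\nu=1,2,3$. Put
$$\alpha_\nu=\sum_{r\in A_\nu}f_r,\qquad\beta_\nu=\sum_{r\in A_\nu}g_r .$$
Then $\alpha_1\ge\alpha_2\ge\alpha_3\ge Kf_{3K}$ and $\alpha_3>0$. Now move the index $l$ into $A_3$, if it is not already there, and recompute these sums. Since $f_l\le f_3$, this at most doubles $\alpha_3$ and at worst halves $\alpha_1$ or $\alpha_2$. It also ensures that $\beta_3>0$. After multiplying $F$ and $G$ by positive constants, we have
$$\alpha_3=\beta_3=1,\qquad \alpha_1,\alpha_2\ge\tfrac14,\qquad f_r\le 1/K\quad\text{for } r\notin A_1\cup A_2\cup A_3 .$$

*A perturbation of $x$.* For each $\nu\in\{1,2\}$ and each integer $0\le j\le M^2$, reserve a separate set of $K$ cells and redefine $x$ there to be $j/\alpha_\nu$. Call the new function $x_n$, so that $0\le x_n\le4M^2$. The union $Z_n$ of the reserved cells has measure $2K(M^2+1)2^{-n}$. Therefore $\|x_n-x\|_X\to0$. For large $n$, every value of $x$ is still taken on at least $K+1$ unreserved cells.

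Choose $y_n\in D_n$ with $\|y_n\|_{X'}=1$ and $\int x_ny_n=\|x_n\|_X$. We may average $y_n$ over the level sets of $x_n$ and replace it by $0$ where $x_n=0$. Thus $y_n=\psi_n(x_n)$ for a function $\psi_n$ with $\psi_n(0)=0$, which we extend to be odd. If $z$ is obtained from $x_n$ by permuting cells and changing signs, then $(z,\psi_n(z))$ is a norming pair.

*Cauchy's equation.* Let $i,j,d$ be integers such that $|i|,|j|\le M^2$, $|d|$ is a value of $x$, and $i+j+d\ge1$. We can choose $z$ as above, equal to $i/\alpha_1$, $j/\alpha_2$ and $d$ on the cells of $A_1$, $A_2$ and $A_3$ respectively.

Each remaining cell contributes at most $4M^2/K<1$ in modulus to $F(z)$. Choose the signs on these cells one at a time, each contribution opposing the running sum. Their total contribution then has modulus less than $1$. Let $z'$ be $z$ with all these remaining signs reversed.

Both $F(z)$ and $F(z')$ are positive, so $G(\psi_n(z))\ge0$ and $G(\psi_n(z'))\ge0$. When we add these two inequalities, the remaining cells cancel, leaving
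$$\beta_1\psi_n(i/\alpha_1)+\beta_2\psi_n(j/\alpha_2)+\psi_n(d)\ge0 .$$
Interchange $i$ and $j$ and average. In terms of the odd function $\Phi(j)=\frac12\big(\beta_1\psi_n(j/\alpha_1)+\beta_2\psi_n(j/\alpha_2)\big)$, we obtain
$$\Phi(i)+\Phi(j)+\psi_n(d)\ge0\qquad\text{whenever } i+j+d\ge1 .$$
In particular, if $u,v$ are values of $x$ and the arguments of $\Phi$ lie in $[0,M^2]$, then
$$\Phi(j+u+1)-\Phi(j)\ge\psi_n(u),\qquad \Phi(j+v-1)-\Phi(j)\le\psi_n(v).$$
We can go from $0$ to $(u+1)(v-1)<M^2$ in $v-1$ steps of length $u+1$, or in $u+1$ steps of length $v-1$. Hence
$$(v-1)\,\psi_n(u)\le\Phi\big((u+1)(v-1)\big)\le(u+1)\,\psi_n(v).$$

*Passage to the limit.* Since $\|y_n\|_1\le1$, the numbers $\psi_n(u)$ are bounded for each value $u$ of $x$. Along a subsequence they converge to numbers $\psi(u)$ satisfying (2). Also $\int_{Z_n}|y_n|\le\|\chi_{Z_n}\|_X\to0$, so $y_n\to\psi(x)$ in $L_1$ along this subsequence. Consequently $\int z\,\psi(x)\le\|z\|_X$ for all $z\in D$, and
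$$\int x\,\psi(x)=\lim\int x_ny_n=\|x\|_X .$$
These two facts give $\|\psi(x)\|_{X'}=1$. ∎

**Theorem 3.2.** *If $X\ne L_2$, then every Flinn pair has $k(F)\le2$ or $k(G)\le2$.*

*Proof.* Suppose that $k(F),k(G)\ge3$. We verify the hypothesis of Lemma 2.2. That hypothesis and our assumption concern only the two dual norms on $D$, and both are symmetric in these norms. By (c), we may therefore assume that $\phi_X(t)\to0$ as $t\to0$.

Let $x\in D$ have positive integer values, and apply Lemma 3.1 to $mx$ for $m=1,2,\dots$. We get functions $\psi_m$ on the range of $x$ such that $\psi_m(x)$ has norm one in $X'$, norms $x$, and satisfies
$$(v-1/m)\,\psi_m(u)\le(u+1/m)\,\psi_m(v)$$
for all values $u,v$ of $x$. A limit point $\psi$ of this bounded finite-dimensional sequence satisfies $v\psi(u)\le u\psi(v)$ for all such $u,v$. So $\psi(x)$ is a multiple of $x$. It has norm one and norms $x$, so $(x,x)$ is a norming pair. Lemma 2.2 now gives $X=L_2$. ∎

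## 4. Isometries of r.i. spaces other than $L_2$

In this section $X\ne L_2$, $T$ is a surjective isometry of $X$, and $S$ is as in (1). Choose Borel representatives of the countably many functions $T\chi_I$ and $S\chi_I$, where $I$ is a cell. After setting them all equal to zero on one null set, they are finitely additive in $I$ at every point. Thus
$$F_s(x)=Tx(s),\qquad G_s(y)=Sy(s)\qquad(x,y\in D)$$
define linear functionals for every $s\in\Omega$. The quantities $k(F_s)$ and $k(F_s\pm F_t)$, and their analogues for $G$, are Borel functions of $s$ and $t$.

**Lemma 4.1.** *For a.e. $s$, the functionals $F_s,G_s$ are nonzero and form a Flinn pair. For a.e. $(s,t)$, both $(F_s+F_t,\,G_s+G_t)$ and $(F_s-F_t,\,G_s-G_t)$ are Flinn pairs.*

*Proof.* Let $E=\{s:F_s=0\}$. By (1), $\int x\,S^{-1}\chi_E=\int_ETx=0$ for all $x\in D$. Hence $S^{-1}\chi_E=0$, and $E$ is null. The same argument applies to $G_s$.

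By (1), $(Tx,Sy)$ is a norming pair whenever $(x,y)$ is. Apply Lemma 2.1 to $(Tx,Sy)$, with $(x,y)$ running through a countable dense set of norming pairs in each $D_n\times D_n$. Outside one null set, the required inequalities hold for all these pairs. They extend to all norming pairs in $D_n\times D_n$ by continuity. ∎

**Lemma 4.2.** *For a.e. $(s,t)$, the equality*
$$k(F_s\pm F_t)=k(F_s)+k(F_t)$$
*holds for at least one sign, and it holds for both signs unless $k(F_s)=k(F_t)=\infty$. The same is true for $G$.*

*Proof.* If either term on the right is infinite, the assertion follows from subadditivity of $k$. If both are finite, it suffices that $F_s$ and $F_t$ have no common atom. By Fubini's theorem, we need only show that a fixed point $\omega$ is an atom of $F_t$ for just a null set of $t$.

Let $I_n$ be the cell of level $n$ containing $\omega$. If $k(F_t)<\infty$ and $\omega$ is an atom of $F_t$, then $T\chi_{I_n}(t)$ is eventually a nonzero constant. Since $\chi_{I_n}\to0$ a.e., property (C) shows that such $t$ form a null set. The proof for $G$ is identical. ∎

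**Proposition 4.3.** *Either $k(F_s)=1$ a.e., or $k(G_s)=1$ a.e.*

*Proof.* Otherwise the pairs $(s,t)$ with $k(F_s)\ge2$ and $k(G_t)\ge2$ form a set of positive measure. Choose such a pair outside the exceptional sets of Lemmas 4.1 and 4.2. Then
$$k(F_s)+k(F_t)\ge3,\qquad k(G_s)+k(G_t)\ge3 .$$
By Theorem 3.2, at least one of $k(F_s)$ and $k(G_s)$ is finite. So in Lemma 4.2 both signs work for one of $F,G$, and at least one sign works for the other. For a common sign, $(F_s\pm F_t,\,G_s\pm G_t)$ is a Flinn pair in which both members have $k\ge3$. This contradicts Theorem 3.2. ∎

**Theorem 4.4.** *There are a nowhere vanishing Borel function $a$ and a Borel automorphism $\sigma$, preserving null sets in both directions, such that $Tx=a\cdot(x\circ\sigma)$ for all $x\in X$.*

*Proof.* Suppose first that $F_s=a(s)\delta_{\sigma(s)}$ with $a(s)\ne0$ for $s$ outside a Borel null set. On that set let $a=1$ and let $\sigma$ be constant. Off that set we have $a=T1$ and $\sigma^{-1}I=\{T\chi_I\ne0\}$ for every cell $I$. So $a$ and $\sigma$ are Borel.

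The class of Borel functions $x\in X$ for which $Tx=a\cdot(x\circ\sigma)$ a.e. contains $D$. By (C), it is closed under pointwise limits dominated in $X$. It therefore contains all bounded Borel functions and, by truncation, all Borel functions in $X$. Taking $x=\chi_B$ shows that $B$ is null exactly when $\sigma^{-1}B$ is null.

Let $h$ be a bounded injective Borel function on $\Omega$. Then $ah\in X$, so $ah=Tx$ for some $x$, and $x\circ\sigma=h$ a.e. Hence $\sigma$ is injective on a Borel set $\Omega_0$ of full measure. Remove an uncountable Borel null set from $\Omega_0$, so that both $\Omega_0$ and $\sigma(\Omega_0)$ have uncountable complements. Injective Borel images of Borel sets are Borel, and any two uncountable Borel subsets of $\Omega$ are Borel isomorphic [8, §15]. We can thus redefine $\sigma$ off $\Omega_0$ to obtain a Borel automorphism.

By Proposition 4.3, the remaining case is $k(G_s)=1$ a.e. The same argument then gives $Sy=b\cdot(y\circ\sigma)$, with $b$ nowhere zero and $\sigma$ as required. Let $w$ be a strictly positive Borel density such that
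$$\lambda(\sigma B)=\int_Bw\qquad\text{for all Borel sets }B.\tag{3}$$
For $x\in X$ and bounded Borel $y$, equation (1) becomes
$$\int Tx\cdot b\cdot(y\circ\sigma)=\int xy=\int w\cdot(x\circ\sigma)(y\circ\sigma).$$
Every bounded Borel function has the form $y\circ\sigma$, so $Tx=(w/b)\cdot(x\circ\sigma)$. ∎

*Remark.* The proof applies equally to an isometry from $X\ne L_2$ onto a second r.i. space $Y$. One uses Theorem 3.2 in $X$ and Lemma 2.1 in $Y$. For Proposition 2.3, note that the two spaces are either both separable, hence order-continuous, or both have the Fatou property. So the extra monotonicity hypothesis of [12, Theorem 1] is not needed.

## 5. Isometries of spaces other than renormings of $L_p$

Let $Tx=a\cdot(x\circ\sigma)$ be a surjective isometry of $X$, with $a$ and $\sigma$ as in Theorem 4.4. Define $w$ by (3), so that $\int w=1$, and write $\phi=\phi_X$. Since $T\chi_{\sigma B}=a\chi_B$, we have
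$$\|a\chi_B\|_X=\phi\Big(\int_Bw\Big).\tag{4}$$
The next lemma takes the place of the Boyd index argument in [7, Proposition 7.1].

**Lemma 5.1.** *There is $\gamma\in[0,1]$ such that $|a|=w^\gamma$ a.e.*

*Proof.* Let $(\alpha,\beta)\in(0,\infty)^2$ belong to the essential range of $(|a|,w)$, and let $c>1$. For all small $t$ there is a set $B$ of measure $t$ on which $|a|/\alpha$ and $w/\beta$ lie in $[1/c,c]$. By (4) and (c), the ratio $\phi(\beta t)/(\alpha\phi(t))$ lies in $[c^{-2},c^2]$. Thus
$$\phi(\beta t)/\phi(t)\to\alpha\qquad(t\to0).$$

If $\beta=1$, then $\alpha=1$. If $\beta\ne1$, then $\log\phi(t)/\log t\to\log\alpha/\log\beta$ as $t\to0$ through powers of $\beta$. By monotonicity of $\phi$, the same holds as $t\to0$ without restriction. This limit $\gamma$ does not depend on $(\alpha,\beta)$, and it lies in $[0,1]$ because $t\le\phi(t)\le1$.

Hence $\alpha=\beta^\gamma$ for every such pair, with $\gamma$ arbitrary if $w=1$ a.e. The lemma follows, since $(|a|,w)$ lies in its essential range a.e. ∎

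**Theorem 5.2.** *Either $\sigma$ is measure-preserving and $|a|=1$ a.e., or $X=L_p$ with an equivalent norm for some $1\le p\le\infty$.*

*Proof.* If $w=1$ a.e., Lemma 5.1 gives the first alternative. Assume that this is not so. Since $\int w=1$, the function $w$ is not a.e. constant, and $\{w\le\theta\}$ has measure $\delta>0$ for some $\theta<1$.

Suppose that $\gamma=0$, so $|a|=1$. Applying (4) to subsets of $\{w\le\theta\}$ gives $\phi(t)\le\phi(\theta t)$ for $t\le\delta$. Hence $\phi(t)\ge\phi(\delta)$ for every $t>0$. Then $\|x\|_X\ge\phi(\delta)\|x\|_\infty$, and $X=L_\infty$ with an equivalent norm.

Now suppose that $\gamma=1/p$ with $1\le p<\infty$. Then $|a|^p=w$, so $T$ also preserves the $L_p$-norm. As $|a|$ is not a.e. constant, there are disjoint sets $U,V$ of equal positive measure, and constants $\rho<1<C$, such that
$$C^{-1}\le|a(v)/a(u)|\le\rho\qquad(u\in U,\ v\in V).$$
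Let $\tau$ be a measure-preserving involution that exchanges $U$ and $V$ and fixes all other points. As in [12], we conjugate by $T$ and put $Rx=T^{-1}((Tx)\circ\tau)$. The operator $R$ preserves both $\|\cdot\|_X$ and $\|\cdot\|_p$, and
$$Rx(\sigma s)=\frac{a(\tau s)}{a(s)}\,x(\sigma\tau s).$$
The factor has modulus at most $\rho$ when $\tau s\in V$, and at most $C$ everywhere. Therefore
$$\|Rx\|_\infty\le\max\big(\rho\|x\|_\infty,\ C\|x\chi_{\Omega\setminus\sigma V}\|_\infty\big).\tag{5}$$

Put $L=\lambda(\sigma V)^{-1/p}$, and let $x$ be bounded with $\|x\|_p=1$. By Chebyshev's inequality, $\lambda\{|x|>L\}\le\lambda(\sigma V)$. So we may rearrange $x$ to make $|x|\le L$ a.e. outside $\sigma V$, and then (5) gives
$$\|Rx\|_\infty\le\max(\rho\|x\|_\infty,\,CL).$$
Repeating this step finitely many times produces a function $z$ with $\|z\|_X=\|x\|_X$, $\|z\|_p=1$ and $\|z\|_\infty\le CL$. By (b),
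$$(CL)^{1-p}\le\|z\|_1\le\|z\|_X\le\|z\|_\infty\le CL .$$

Thus the norms of $X$ and $L_p$ are equivalent on bounded functions. The truncations of a function in $L_p$ are consequently Cauchy in $X$, and the truncations of a function in $X$ are bounded in $L_p$. Hence $X=L_p$ with an equivalent norm. ∎

Theorems 4.4 and 5.2 together prove Theorem 1.1.
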